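\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Stability of the zero section]
{Stability of the zero section under the generalized Lagrangian mean curvature flow: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\hn}{\widehat\nabla}
\newcommand{\hH}{\widehat H}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Rm}{\mathrm{Rm}}

\begin{document}

\begin{abstract}
Smoczyk, Tsui and Wang proved that the zero section of the cotangent bundle of a round sphere is stable under the generalized Lagrangian mean curvature flow. Jin and Liu extended this to every closed base manifold. In this article, we give a short proof based on two inequalities: a crude bound for the growth of the Hessian of the potential, and one energy inequality. Neither a pointwise third order estimate nor a Harnack inequality is needed. The proof applies to every closed base and gives smooth convergence at the rate of the linear heat equation.
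\end{abstract}

\maketitle

\section{Introduction}

The cotangent bundle of an $n$-dimensional Riemannian manifold $(\Sigma,\sigma)$ carries a natural almost K\"ahler structure and a compatible connection with torsion. These determine a generalized mean curvature vector $\hH$ on each Lagrangian submanifold. Motion with velocity $\hH$ is the generalized Lagrangian mean curvature flow of Smoczyk and Wang \cite{sw2}. For the graph of an exact form $du$, the flow reduces to the \emph{special Lagrangian evolution equation}
\begin{equation}\label{eq_u}
\frac{\partial u}{\partial t}=\sum_{i=1}^n\arctan\lambda_i,
\end{equation}
where the $\lambda_i$ are the eigenvalues of the Hessian of $u$ with respect to $\sigma$. We give a short proof of the following stability theorem.

\begin{thm}\label{main}
Let $(\Sigma,\sigma)$ be a closed connected Riemannian manifold. There is an $\epsilon>0$ with the following property. If the Hessian of $u_0\in C^\infty(\Sigma)$ satisfies
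\begin{equation}\label{small}
\prod_{i=1}^n(1+\lambda_i^2)\le 1+\epsilon,
\end{equation}
then the generalized Lagrangian mean curvature flow of the graph of $du_0$ is smooth for all $t\ge0$ and converges smoothly to the zero section. It consists of the graphs of $du(\cdot,t)$, where $u$ solves \eqref{eq_u}, and
\begin{equation}\label{decay}
\max_\Sigma|\nabla^j u(\cdot,t)|=O(e^{-\nu t})\qquad\text{for every } j\ge1,
\end{equation}
where $\nu$ is the first positive eigenvalue of $-\Delta$.

The constant $\epsilon$ depends only on $n$ and on bounds for the diameter, the curvature and finitely many of its covariant derivatives. For a round sphere it depends only on $n$.
\end{thm}

For round spheres, long time existence and convergence under \eqref{small} is the stability theorem of Smoczyk, Tsui and Wang \cite[Theorem 3]{stw}, who also note that it extends to positive sectional curvature. They use the sign of the curvature to show that \eqref{small} is preserved and that $|du|$ decays. The longest part of their proof derives and estimates an evolution equation for the third derivatives of $u$; higher derivatives are then bounded by bootstrapping. Jin and Liu \cite{jl} removed the curvature assumption and proved exponential convergence. They also treat special Lagrangian graphs other than the zero section, which we do not consider. Their proof couples the evolution equations of $u^2$, $|du|^2$ and $|\nabla^2u|^2$, continues with third and higher order estimates, and obtains convergence from a Harnack inequality. Han and Jin \cite{hj} had used a similar scheme for the line bundle mean curvature flow.

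Our contribution is the proof. We compare \eqref{eq_u} with the heat equation of the fixed metric $\sigma$ by means of the energies $E_k=\int u(-\Delta)^ku$. While the Hessian is small, they satisfy
\[
\frac{d}{dt}E_k\le -E_{k+1},
\]
with no curvature terms, since $\Delta$ commutes with its own powers. This one inequality keeps the Hessian small for $t\ge1$, rules out singularities, and gives the decay of all derivatives. The maximum principle is needed only for $0\le t\le1$. There exponential growth does no harm, so the curvature terms do not have to be computed.

The tools are classical. The estimate for a composite function in Lemma \ref{energy} is Moser's \cite{mo}. Its combination with $L^2$ estimates along a geometric flow follows Hamilton \cite[\S\S12--13]{ha}, and the time weights in \S4 are a familiar device of Bernstein type. Koch and Lamm \cite{kl} treated the mean curvature flow of Euclidean graphs of small slope as a perturbation of the heat equation, using heat kernel estimates. Lemma \ref{hessian} is a crude form of the second order computations in \cite{stw,jl}. No result of those two papers is used.

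In \S2, we recall the definition of the flow and derive \eqref{eq_u}. In \S3, we list the standard facts that we need and prove the two inequalities. In \S4, we prove Theorem \ref{main}. The analysis in \S3 and \S4 can be read independently of \S2.

\section{Review of the flow in cotangent bundles}

The results of this section are due to \cite{stw}. We include proofs to keep the article self-contained.

\subsection{The connection and the Lagrangian angle}
Let $\pi:N=T^*\Sigma\to\Sigma$ be the projection and $\nabla$ the Levi-Civita connection of $\sigma$. Sending the velocity of a curve $(q(s),p(s))$ in $N$ to $\dot q+\ii(\nabla_sp)^\sharp$ identifies
\[
TN\cong\pi^*T\Sigma\otimes\mathbb C.
\]
The almost complex structure $J$ is multiplication by $\ii$, and the metric $\langle\cdot,\cdot\rangle$ is the real part of the Hermitian extension of $\sigma$. The canonical symplectic form is $\omega=\langle J\cdot,\cdot\rangle$, and the canonical connection $\hn$ is the pull-back of $\nabla$.

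Let $M$ be a Lagrangian submanifold with local orthonormal frame $e_1,\dots,e_n$. Its generalized mean curvature form and vector are
\[
\mu(V)=\sum_k\langle\hn_Ve_k,Je_k\rangle,\qquad \hH=\sum_k\mu(e_k)Je_k.
\]
The $e_k$ form a unitary frame of $TN|_M$. They are therefore obtained from a local orthonormal frame of $T\Sigma$ by a unitary matrix $U$. The Lagrangian angle $\theta$ is defined modulo $\pi$ by $\det U=e^{\ii\theta}$. The connection matrix $\alpha$ of the frame of $T\Sigma$ is real and skew-symmetric, so it has trace zero. Taking the trace of the connection matrix of the frame $e_k$, we get
\begin{equation}\label{mu}
\ii\,\mu=\tr(U^{-1}dU+U^{-1}\alpha U)=d\log\det U=\ii\,d\theta.
\end{equation}

\begin{rem}
The other two theorems of \cite{stw} can be read off here, although we do not need them. The curvature $\widehat R$ of $\hn$ is real, so $\widehat R(V,W)J$ interchanges real and imaginary vectors and has trace zero. Thus the Ricci form of $\hn$ vanishes. Next, along a Lagrangian flow $F:M\times[0,T)\to N$ with velocity $\hH$, the map $e^{2\ii\theta}:M\times[0,T)\to S^1$ is smooth. If the Maslov class vanishes at $t=0$, then by homotopy lifting $\theta$ is single-valued for all $t$. For the Liouville form $\lambda$, with $d\lambda=-\omega$, Cartan's formula and \eqref{mu} then give $\partial_tF^*\lambda=d(\lambda(\hH)+\theta)$. Hence exactness persists as well.
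\end{rem}

\subsection{The graphical case}

\begin{pro}\label{graph}
Let $\Sigma$ be closed and let $\eta_t$ be a smooth family of closed one-forms with $\eta_0=du_0$. Up to tangential diffeomorphisms, the graphs of $\eta_t$ move with velocity $\hH$ if and only if $\eta_t=du(\cdot,t)$ for a solution $u$ of \eqref{eq_u} with initial value $u_0$.
\end{pro}

\begin{proof}
Regard $A=\nabla\eta_t$ as a symmetric endomorphism with eigenvalues $\lambda_i$. The tangent vectors of the graph are $V=v+\ii Av$ with $v\in T\Sigma$. We may thus take $U=(I+\ii A)(I+A^2)^{-1/2}$ and $\theta=\sum_i\arctan\lambda_i$. The graph has velocity $W=\ii(\partial_t\eta_t)^\sharp$, and by \eqref{mu}
\[
\langle W,JV\rangle=\partial_t\eta_t(v),\qquad \langle\hH,JV\rangle=d\theta(v).
\]
So the normal part of $W$ equals $\hH$ exactly when $\partial_t\eta_t=d\theta$, that is, when $\eta_t=du$ with $u=u_0+\int_0^t\theta\,ds$.
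\end{proof}

\section{Estimates for the special Lagrangian evolution equation}

\subsection{Notation and standard facts}
From now on $\Sigma$ is closed and connected. Integrals and $L^p$ norms $\|\cdot\|_p$ refer to the Riemannian measure of $\sigma$, normalized to have mass one. The letter $C$ denotes positive constants that depend only on $(\Sigma,\sigma)$ and on the number of derivatives involved.

For a symmetric matrix $A$ put $\theta(A)=\sum_i\arctan\lambda_i$. This is a branch of $\arg\det(I+\ii A)$. It is therefore smooth, with gradient $(\theta^{ij})=(I+A^2)^{-1}$. With $A=\nabla^2u$ and $Q(A)=\theta(A)-\tr A$, equation \eqref{eq_u} is parabolic and reads
\begin{equation}\label{heat}
\partial_tu=\theta(A)=\Delta u+Q(A),\qquad Q'(0)=0.
\end{equation}
Since $\theta$ and $Q$ are invariant under orthogonal conjugation, the chain rule holds for their covariant derivatives. On the set $|A|\le1$, every derivative of $\theta$ and $Q$ is bounded, $(\theta^{ij})\ge\frac12I$, and $|Q'(A)|\le C|A|$.

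For a smooth function $u$ and $k\ge1$, let
\[
E_k=\int u\,(-\Delta)^ku=\|P_ku\|_2^2,\qquad\text{where } P_{2j}=\Delta^j,\quad P_{2j+1}=\nabla\Delta^j.
\]
We use three standard facts.

\smallskip
\noindent(a) \emph{Local existence.} For smooth initial data, \eqref{eq_u} has a unique smooth solution on a maximal interval $[0,T)$. If $T<\infty$, then $\|u(\cdot,t)\|_{C^4}$ is unbounded. This is the usual local theory of parabolic equations; see \cite[\S2.5]{ge} or \cite[Theorems 1.1 and 1.2]{hu}. (A $C^4$ bound controls $\partial_tu$ in $C^2$. The solution then extends to $t=T$ in $C^{2+\alpha,1+\alpha/2}$ and can be restarted there. The extension is smooth by linear regularity.)

\smallskip
\noindent(b) \emph{The Poincar\'e, elliptic and Sobolev inequalities.} For $k\ge1$ and $1\le j<k-\frac n2$,
\begin{equation}\label{linear}
\nu E_k\le E_{k+1},\qquad \|\nabla^ku\|_2^2\le CE_k,\qquad \|\nabla^ju\|_\infty^2\le CE_k.
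\end{equation}

\smallskip
\noindent(c) \emph{The Gagliardo--Nirenberg inequality} \cite[Corollary 12.6]{ha}. For any smooth tensor $A$ and $1\le j\le s$,
\begin{equation}\label{GN}
\|\nabla^jA\|_{2s/j}\le C(n,s)\,\|A\|_\infty^{1-j/s}\,\|\nabla^sA\|_2^{j/s}.
\end{equation}

\subsection{The Hessian}

\begin{lem}\label{hessian}
There are constants $\delta_0\in(0,1]$ and $C_0>0$, depending only on $(\Sigma,\sigma)$, with the following property. If $u$ solves \eqref{eq_u} and $|A|\le\delta_0$ on $\Sigma\times[0,\tau)$, then
\[
\|A(t)\|_\infty\le e^{C_0t}\|A(0)\|_\infty\qquad\text{for } 0\le t<\tau.
\]
\end{lem}

\begin{proof}
Differentiating \eqref{heat} twice gives
\[
\partial_tu_{;kl}=\theta^{ij}u_{;ijkl}+\theta''(A)(\nabla_kA,\nabla_lA).
\]
Since $du$ vanishes at a maximum point of $u(\cdot,t)$, we have $|du|\le\diam(\Sigma)\|A\|_\infty$. By the Ricci identity,
\[
|u_{;ijkl}-u_{;klij}|\le C\big(|\Rm|\,|A|+|\nabla\Rm|\,|du|\big)\le C\|A\|_\infty
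\]
in an orthonormal frame. Therefore, as long as $|A|\le1$,
\[
(\partial_t-\theta^{ij}\nabla_i\nabla_j)|A|^2\le-|\nabla A|^2+C|A|\,|\nabla A|^2+C\|A\|_\infty^2.
\]
With $\delta_0=\min\{1,1/C\}$, the right hand side is at most $C\|A\|_\infty^2$. The maximum principle gives
\[
\|A(t)\|_\infty^2\le\|A(0)\|_\infty^2+C\int_0^t\|A(s)\|_\infty^2\,ds,
\]
and the lemma follows from Gronwall's inequality.
\end{proof}

\subsection{The energies}

\begin{lem}\label{energy}
For each $k\ge2$ there is a constant $C_k>0$, depending only on $k$ and $(\Sigma,\sigma)$, such that a solution of \eqref{eq_u} satisfies
\begin{equation}\label{dE}
\frac{d}{dt}E_k\le-\big(2-C_k\|A\|_\infty\big)E_{k+1}
\end{equation}
at every time at which $\|A\|_\infty\le1$.
\end{lem}

\begin{proof}
Put $s=k-1$. By \eqref{heat} and integration by parts,
\begin{equation}\label{parts}
\frac12\frac{d}{dt}E_k+E_{k+1}=\int Q(A)\,(-\Delta)^ku\le\|P_s(Q(A))\|_2\,E_{k+1}^{1/2}.
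\end{equation}
The operator $P_s$ is a contraction of $\nabla^s$, so the chain rule gives
\[
|P_s(Q(A))|\le C|A|\,|\nabla^sA|+C\sum|\nabla^{j_1}A|\cdots|\nabla^{j_r}A|.
\]
Here the sum runs over $r\ge2$ and positive integers with $j_1+\dots+j_r=s$. By H\"older's inequality and \eqref{GN}, each product in the sum has $L^2$ norm at most
\[
\prod_{i=1}^r\|\nabla^{j_i}A\|_{2s/j_i}\le C\|A\|_\infty^{r-1}\|\nabla^sA\|_2\le C\|A\|_\infty\|\nabla^sA\|_2.
\]
Since $\nabla^sA=\nabla^{k+1}u$, it follows from \eqref{linear} that
\[
\|P_s(Q(A))\|_2\le C\|A\|_\infty E_{k+1}^{1/2}.
\]
Inserting this in \eqref{parts} proves \eqref{dE}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
By Proposition \ref{graph}, it suffices to show that the maximal solution $u$ of \eqref{eq_u} with initial value $u_0$ has $T=\infty$ and satisfies \eqref{decay}. Fix the least integer $m>\frac n2+2$, and let
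\[
\delta=\min\{\delta_0,\,1/C_2,\dots,1/C_{m+2}\}.
\]
Condition \eqref{small} gives $|A(0)|^2=\sum_i\lambda_i^2\le\epsilon$. Suppose that $\sqrt\epsilon<\delta$, and let $\tau\in(0,T]$ be maximal such that $|A|\le\delta$ on $\Sigma\times[0,\tau)$.

On $[0,\tau)$, Lemma \ref{energy} gives $\frac{d}{dt}E_k\le-E_{k+1}$ for $2\le k\le m+2$. By telescoping,
\[
\frac{d}{dt}\sum_{j=0}^m\frac{t^j}{j!}E_{j+2}\le-\frac{t^m}{m!}E_{m+3}\le0.
\]
Hence $t^mE_{m+2}(t)\le m!\,E_2(0)\le m!\,n\epsilon$, and so $\|A(t)\|_\infty^2\le C\epsilon\,t^{-m}$ by \eqref{linear}. We use this for $t\ge1$ and Lemma \ref{hessian} for $t\le1$ to obtain
\begin{equation}\label{bound}
\|A(t)\|_\infty\le K\sqrt\epsilon\,(1+t)^{-m/2}\qquad\text{for } 0\le t<\tau,
\end{equation}
where $K\ge1$ depends only on $(\Sigma,\sigma)$. Now choose $\epsilon=(\delta/2K)^2$. Then $|A|\le\delta/2$ on $[0,\tau)$, so $\tau=T$ by continuity.

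In particular $E_{m+2}$ is nonincreasing on $[0,T)$. By \eqref{linear}, the derivatives $\nabla^ju$ with $1\le j\le4$ are uniformly bounded. Since also $|\partial_tu|\le n\pi/2$, fact (a) gives $T=\infty$.

Finally, fix any $k\ge2$. By \eqref{bound}, $C_k\|A\|_\infty\le2$ for all large $t$. For such $t$, \eqref{dE} and \eqref{linear} give
\[
\frac{d}{dt}E_k\le-\nu\big(2-C_k\|A\|_\infty\big)E_k.
\]
As $m>2$, \eqref{bound} shows that $\int_0^\infty\|A\|_\infty\,dt<\infty$. Thus $E_k=O(e^{-2\nu t})$ for every $k\ge2$, and \eqref{decay} follows from \eqref{linear}.

It remains to record what $\epsilon$ depends on. Equation \eqref{eq_u} and condition \eqref{small} are invariant under $(\sigma,u,t)\mapsto(r^2\sigma,r^2u,r^2t)$, so one $\epsilon$ serves for all round $n$-spheres. In general, the geometry enters only through the bounds for $\diam(\Sigma)$, $|\Rm|$ and $|\nabla\Rm|$ in Lemma \ref{hessian}, and through the constants in \eqref{linear} for $k\le m+3$. Both $1/\nu$ and the Sobolev constants of the normalized measure are bounded in terms of $n$, an upper diameter bound and a lower Ricci bound \cite{ly,ga}. The Sobolev inequalities pass to tensors by Kato's inequality. The elliptic inequality follows by induction, using $\nu E_j\le E_{j+1}$, from
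\[
\|\nabla^ku\|_2^2\le C\Big(E_k+\sum_{1\le j<k}\|\nabla^ju\|_2^2\Big).
\]
This is obtained by integrating by parts and commuting derivatives, so its constant involves only $n$, $k$ and bounds for $\Rm$ and finitely many of its derivatives. Hence $\epsilon$ has the stated dependence.
\end{proof}

When the sectional curvature is positive, Myers' theorem bounds the diameter. In that case $\epsilon$ depends only on $n$, the curvature and its covariant derivatives, which is the extension stated at the end of \cite{stw}.

\end{document}
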